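\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem*{introthm}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\CO}{\mathcal O}
\newcommand{\flag}{Y_\bullet}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\cone}{cone}

\setlist[enumerate,1]{label={\rm(\roman*)}}

\title[Valuation semigroups via row counts]{Finite generation of valuation semigroups on toric surfaces via row counts}
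\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{14C20, 14M25, 52B20}
\keywords{Valuation semigroups, toric surfaces, lattice polygons, unimodality}

\begin{document}

\begin{abstract}
Altmann, Haase, K\"uronya, Schaller, and Walter determined when the valuation semigroup of an ample divisor on a smooth toric surface, taken along a one-parameter subgroup, is finitely generated. We give a short elementary proof of their criterion by counting the lattice points in the rows of a polygon. As a by-product, finite generation turns out to be equivalent to the unimodality of these counts.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

A flag of subvarieties $\flag$ on a projective variety $X$ assigns a vector of vanishing orders to every non-zero section of a line bundle. For the multiples of an ample divisor $D$, these vectors form the valuation semigroup $S_{\flag}(D)$ of Newton--Okounkov theory; \textit{cf.}~\cite{KK12,LM09}. When this semigroup is finitely generated, $X$ degenerates to a toric variety; \textit{cf.}~\cite{And}. There are, however, few situations in which one can tell exactly when this happens.

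One of them was found by Altmann--Haase--K\"uronya--Schaller--Walter \cite{AHKSW}. There $X$ is a toric surface, the flag curve is the closure of a one-parameter subgroup, and the flag point lies in the open torus. Their answer depends on at most four edges of the polygon of $D$. The purpose of this note is to prove it directly from that polygon.

\subsection{The approach through Newton--Okounkov bodies}

For homogeneous valuations of full rank on normal rational varieties with a torus action of complexity one, finite generation is due to Ilten--Manon \cite{IM}. The flags considered here are not covered by this result, and their semigroups need not be finitely generated. Their Newton--Okounkov bodies were described combinatorially in \cite{HKW}.

The proof in \cite{AHKSW}, which is the only one we know of, starts from a description of the semigroup by a two-parameter family of auxiliary polygons (Theorem~3.11 there). From this, it computes the Newton--Okounkov body (Theorem~4.3), and it shows that a semigroup with polyhedral limit is finitely generated precisely when all vertices of the limit lift to it (Proposition~5.5; see also \cite[Section~2]{IW}). The lifting property is then expressed through tangent cones of the auxiliary polygons (Theorem~6.1 and Lemma~6.2). Finally, these cones are dualized (Lemma~6.5) and compared as the parameters vary.

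\subsection{Results}

Let $v_N$ be the primitive lattice vector defining the one-parameter subgroup, and let $\Delta$ be the polygon of $D$. The integral level lines of $v_N$ cut each dilate $\ell\Delta$ into \emph{rows}, and we write $r_\ell(j)$ for the number of lattice points in row $j$. The edges of $\Delta$ just below and just above a longest chord parallel to the rows determine two cones $\sigma^+$ and $\sigma^-$ (see Definition~\ref{def:cones}). A lattice vector is \emph{strongly decomposable} in a cone if it is a sum of two lattice vectors from the interior of that cone.

\begin{introthm}[Theorem~\ref{thm:main}]
For an ample divisor $D$ on a smooth projective toric surface $X$, the following are equivalent:
\begin{enumerate}
\item The semigroup $S_{\flag}(D)$ is finitely generated.
\item Neither is $v_N$ strongly decomposable in $\sigma^+$, nor is $-v_N$ in $\sigma^-$.
\item The sequence $(r_\ell(j))_{j\in\Z}$ is unimodal for every $\ell\in\N$.
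\end{enumerate}
\end{introthm}

The equivalence of (i) and (ii) is \cite[Theorem~6.8]{AHKSW}. Condition (iii) appears to be new, and it explains the criterion. If (ii) holds, each row can be pushed into the next one towards the longest chord by a lattice translation, which gives (iii). If (iii) holds, the semigroup records the bases and heights of the lattice parallelograms with horizontal base in the dilates of $\Delta$, so Gordan's lemma gives (i). If (ii) fails, a single row with one lattice point too few produces an explicit infinite sequence in the semigroup which is incompatible with finite generation. The Newton--Okounkov body, the lifting of its vertices, and the varying tangent cones are not needed.

Some ingredients come from \cite{AHKSW}. Proposition~\ref{prop:shape} and Lemma~\ref{lem:slopes} are coordinate forms of Theorem~3.11 and of part of Lemma~6.5 there. We reprove both in a few lines, keeping the idea of using a Vandermonde matrix. The observation that one missing level obstructs finite generation also goes back to \cite[Example~4.4 and Lemma~6.2]{AHKSW}. The only results used without proof are Gordan's lemma and the standard description of toric divisors and their sections.

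\section{Notation and preliminaries}

We work over $\C$, and $\N$ contains $0$.

\subsection{Toric setup}

Let $X$ be a smooth projective toric surface with character lattice $M$ and dual lattice $N$. Fix a primitive vector $v_N\in N$. In the flag $\flag\colon X\supseteq Y_1\supseteq Y_2$, the curve $Y_1$ is the closure of the corresponding one-parameter subgroup, and $Y_2$ is the identity of the torus. We choose dual bases of $M$ and $N$ with $v_N=(0,1)$. Then $\C[M]=\C[x^{\pm1},y^{\pm1}]$, the curve $Y_1$ has the equation $x=1$ on the torus, and $Y_2=(1,1)$.

Let $D$ be an ample divisor. Up to linear equivalence, it is torus-invariant with a lattice polygon $\Delta\subseteq\R^2$, and $\Gamma(X,\CO_X(\ell D))$ is the span of the monomials $x^iy^j$ with $(i,j)\in\ell\Delta\cap\Z^2$; \textit{cf.}~\cite[Theorem~4.1.3 and Proposition~4.3.3]{CLS}. Write
$$\Delta=\{(a,b)\mid b_{\min}\le b\le b_{\max},\ \alpha(b)\le a\le\beta(b)\},$$
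where $[b_{\min},b_{\max}]$ is the projection of $\Delta$ to the second coordinate. The functions $\alpha$ and $\beta$ are piecewise affine with rational coefficients; $\alpha$ is convex and $\beta$ is concave. Hence the chord length $w:=\beta-\alpha$ is concave.

\subsection{Valuation semigroups}

Every non-zero Laurent polynomial factors uniquely as $s=(x-1)^k\,\tilde s$ with $\tilde s\in\C[M]$ and $\tilde s(1,y)\neq0$. The valuation of the flag is
$$\val_{\flag}(s)=\big(k,\ \ord_{y=1}\tilde s(1,y)\big),$$
and the valuation semigroup is
$$S:=S_{\flag}(D)=\{(\ell,\val_{\flag}(s))\mid \ell\in\N,\ 0\ne s\in\Gamma(X,\CO_X(\ell D))\}\subseteq\N^3.$$

We recall two classical facts on semigroups. The first is \cite[Proposition~1.2.17]{CLS}.

\begin{lemma}[Gordan]\label{lem:gordan}
The lattice points of a rational polyhedral cone form a finitely generated semigroup.
\end{lemma}

\begin{lemma}[Dickson]\label{lem:dickson}
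If $S$ is finitely generated and $\gamma_1,\gamma_2,\ldots\in S$, then $\gamma_{n'}-\gamma_n\in S$ for some $n<n'$.
\end{lemma}

\begin{proof}
Write each $\gamma_n$ as an $\N$-linear combination of the generators. Treating one generator at a time, pass to a subsequence along which all coefficients are non-decreasing.
\end{proof}

\section{The valuation semigroup in terms of rows}

For $\ell\in\N$ and $j\in\Z$, \emph{row $j$} of $\ell\Delta$ is the set $\ell\Delta\cap(\R\times\{j\})$. Let $r_\ell(j)$ be the number of its lattice points, and for $k\in\N$ put
$$A(\ell,k):=\{j\in\Z\mid r_\ell(j)>k\}.$$
These finite sets determine the semigroup.

\begin{proposition}[\textit{cf.}~{\cite[Theorem~3.11]{AHKSW}}]\label{prop:shape}
We have
$$S=\{(\ell,k,\delta)\in\N^3\mid \delta<\#A(\ell,k)\}.$$
\end{proposition}

\begin{proof}
Fix $\ell$ and $k$, and set $A=A(\ell,k)$. The sections of $\ell D$ are the sums $s=\sum_j f_j(x)\,x^{i_j}y^j$, where $j$ runs over the rows containing a lattice point, $(i_j,j)$ is the leftmost such point, and $f_j$ is a polynomial of degree less than $r_\ell(j)$. Such a sum is divisible by $(x-1)^k$ if and only if every $f_j$ is. For $j\notin A$ this forces $f_j=0$, while for $j\in A$ it allows $f_j=\lambda_j(x-1)^k$ with any $\lambda_j\in\C$. So the restrictions of the quotients $s/(x-1)^k$ to $x=1$ are exactly the Laurent polynomials
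$$g(y)=\sum_{j\in A}\lambda_j\,y^j,$$
and $(\ell,k,\delta)\in S$ if and only if some such $g\ne0$ has order $\delta$ at $y=1$.

This is also the order of $g(\exp z)$ at $z=0$, where the $n$-th derivative is $\sum_j\lambda_j\,j^n$. The Vandermonde matrix $(j^n)_{0\le n<\#A,\ j\in A}$ is invertible. Hence the derivatives of orders $0,\ldots,\#A-1$ can be prescribed arbitrarily, and they all vanish only for $g=0$. The orders that occur are therefore $0,\ldots,\#A-1$.
\end{proof}

\begin{example}\label{ex:1}
The unimodular triangle $\Delta=\conv((0,0),(1,2),(1,3))$ describes a line $D$ in $X=\PP^2$, and $Y_1$ is the cuspidal cubic $t\mapsto(1:t^2:t^3)$. Here $\alpha(b)=b/3$ and $\beta(b)=\min\{b/2,1\}$. The rows of $\Delta$ contain $1,0,1,1$ lattice points. Thus $A(1,0)=\{0,2,3\}$, and the elements of $S$ with $\ell=1$ are $(1,0,0)$, $(1,0,1)$, and $(1,0,2)$.
\end{example}

\section{Finite generation criterion}

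\subsection{Strong decomposability and slopes}

Fix any height $c$ at which $w$ is maximal.

\begin{definition}[{\cite[Definition~6.7]{AHKSW}}]\label{def:cones}
Consider the two edges of $\Delta$ that run downwards from the endpoints $(\alpha(c),c)$ and $(\beta(c),c)$ of the longest chord. Their inner normals span the cone $\sigma^+\subseteq N_\R$. The two edges that run upwards give $\sigma^-$ in the same way.
\end{definition}

There are two degenerate configurations. If the two edges are parallel, then $\sigma^\pm$ is the half-plane bounded by their normals that contains $\pm v_N$, as in \cite[Example~6.11]{AHKSW}. If the chord is itself the bottom edge of $\Delta$, then $\sigma^+$ reduces to the ray through its inner normal $v_N$, which admits no strong decomposition. The same applies to $\sigma^-$ and the top edge.

Let $\alpha'_-,\beta'_-$ be the left derivatives and $\alpha'_+,\beta'_+$ the right derivatives of $\alpha,\beta$ at $c$. Since $c$ maximizes $\beta-\alpha$, the intervals
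$$I^+:=[\alpha'_-,\beta'_-]\quad\text{and}\quad I^-:=[\beta'_+,\alpha'_+]$$
are non-empty. We set $I^+:=\R$ if $c=b_{\min}$, and $I^-:=\R$ if $c=b_{\max}$.

The two signs play symmetric roles. Indeed, replacing $v_N$ by $-v_N$ amounts to the change of coordinates $(a,b)\mapsto(a,-b)$. It preserves the flag and $S$, reverses the order of the rows, exchanges $\sigma^+$ with $\sigma^-$, and replaces $I^\pm$ by $-I^\mp$.

\begin{lemma}[\textit{cf.}~{\cite[Lemma~6.5]{AHKSW}}]\label{lem:slopes}
The vector $\pm v_N$ is strongly decomposable in $\sigma^\pm$ if and only if $I^\pm$ contains no integer.
\end{lemma}

\begin{proof}
By symmetry, we take the upper sign. If $c=b_{\min}$, both statements are false, so let $c>b_{\min}$. Identify $u=(u_1,u_2)\in N_\R$ with the affine function $u(z)=u_1z+u_2$. Then $v_N$ is the constant $1$, and the two inner normals are $z-\alpha'_-$ and $\beta'_--z$. Hence $\sigma^+$ consists of the functions that are non-negative on $I^+$; this includes the parallel case, where $I^+$ is a point. Its interior consists of the functions that are positive on $I^+$.

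A strong decomposition $1=u+(1-u)$ is thus the same as an affine function $u$ with integer coefficients such that $0<u<1$ on $I^+$. If $I^+$ contains an integer, there is no such function. Otherwise, $u(z)=z-\lfloor\alpha'_-\rfloor$ is one.
\end{proof}

\begin{example}\label{ex:2}
In Example~\ref{ex:1}, we have $c=2$, $I^+=[1/3,1/2]$, and $I^-=[0,1/3]$. The function $u(z)=z$ gives the strong decomposition $(0,1)=(1,0)+(-1,1)$ in $\sigma^+=\cone((3,-1),(-2,1))$.
\end{example}

\subsection{Unimodal row counts}

We call $r_\ell$ \emph{unimodal} if $r_\ell(j)\ge\min\{r_\ell(j_1),r_\ell(j_2)\}$ whenever $j_1\le j\le j_2$. Equivalently, each set $A(\ell,k)$ consists of consecutive integers.

\begin{lemma}\label{lem:unimodal}
If both $I^+$ and $I^-$ contain an integer, then every $r_\ell$ is unimodal.
\end{lemma}

\begin{proof}
Let $p\in I^+\cap\Z$. Below height $c$, all slopes of the convex function $\alpha$ are at most $p$, and all slopes of the concave function $\beta$ are at least $p$. So the translation by the lattice vector $(p,1)$ maps row $j$ of $\ell\Delta$ into row $j+1$ whenever $j+1\le\ell c$. Thus $r_\ell$ is non-decreasing on the integers $j\le\ell c$. By symmetry, it is non-increasing on the integers $j\ge\ell c$.
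\end{proof}

\begin{proposition}\label{prop:sufficient}
If every $r_\ell$ is unimodal, then $S$ is finitely generated.
\end{proposition}

\begin{proof}
A set of consecutive integers has more than $\delta$ elements if and only if it contains $j$ and $j+\delta$ for some $j$. Moreover, $j\in A(\ell,k)$ if and only if $(i,j),(i+k,j)\in\ell\Delta$ for some $i\in\Z$. By Proposition~\ref{prop:shape}, a triple $(\ell,k,\delta)\in\N^3$ therefore lies in $S$ if and only if there are $i,i',j\in\Z$ with
\begin{equation}\label{eq:parallelogram}
(i,j),\ \ (i+k,j),\ \ (i',j+\delta),\ \ (i'+k,j+\delta)\ \in\ \ell\Delta .
\end{equation}
For $\ell\ge0$, the condition $m\in\ell\Delta$ is a finite system of homogeneous rational linear inequalities in $(\ell,m)$. Hence \eqref{eq:parallelogram} and $\ell,k,\delta\ge0$ define a rational polyhedral cone in the variables $(\ell,k,\delta,i,i',j)$. Its lattice points form a finitely generated semigroup by Lemma~\ref{lem:gordan}, and $S$ is the image of this semigroup under the projection to the first three coordinates.
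\end{proof}

\subsection{A row with too few lattice points}

For the converse, we find a ray that meets $S$ only in the origin, although a translate of it contains an infinite arithmetic progression in $S$.

\begin{proposition}\label{prop:necessary}
If $I^+$ or $I^-$ contains no integer, then $S$ is not finitely generated.
\end{proposition}

\begin{proof}
By symmetry, we may assume that $c>b_{\min}$ and
\begin{equation}\label{eq:gap}
p<\alpha'_-\le\beta'_-<p+1\quad\text{for some }p\in\Z.
\end{equation}
Choose a rational $h$ with $b_{\min}<h<c$ such that $\alpha$ and $\beta$ are affine on $[h,c]$, and put $q:=w(h)>0$. The set $\{b\mid w(b)\ge q\}$ is an interval $[b_1,b_2]\supseteq[h,c]$ with rational endpoints. Let $\ell_0\ge1/(c-h)$ be a common denominator of $h$, $\alpha(h)$, $q$, $b_1$, and $b_2$, and set
$$\gamma:=\ell_0\cdot(1,\ q,\ b_2-b_1)\in\N^3 .$$
We claim that
\begin{equation}\label{eq:claim}
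\gamma_n:=n\gamma-(0,1,0)\in S\quad\text{and}\quad n\gamma\notin S\qquad\text{for all }n\ge1.
\end{equation}
This implies $\gamma_{n'}-\gamma_n=(n'-n)\gamma\notin S$ for all $n<n'$, so the proposition follows from Lemma~\ref{lem:dickson}.

To prove \eqref{eq:claim}, write $n\gamma=(\ell,k,\delta)$; then $k=\ell q\ge1$. The rows of $\ell\Delta$ of length at least $k$ are those indexed by $J:=\{\ell b_1,\ldots,\ell b_2\}$, and $\#J=\delta+1$. A row with more than $k$ lattice points has length at least $k$, and a row of length at least $k$ has at least $k$ lattice points. In other words,
$$A(\ell,k)\subseteq J\subseteq A(\ell,k-1).$$
By Proposition~\ref{prop:shape}, the second inclusion gives $\gamma_n\in S$, and $n\gamma\notin S$ follows once we know that the first inclusion is strict.

Consider $j:=\ell h+1$. Since $h\le j/\ell\le c$, we have $j\in J$. With $i:=\ell\alpha(h)\in\Z$, the first coordinate on row $j$ runs from $i+\alpha'_-$ to $i+k+\beta'_-$. By \eqref{eq:gap}, the integers in this range are $i+p+1,\ldots,i+p+k$. Hence $r_\ell(j)=k$, and $j\notin A(\ell,k)$.
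\end{proof}

\begin{example}\label{ex:3}
In Example~\ref{ex:2}, we may take $h=1$. Then $q=1/6$, $[b_1,b_2]=[1,5/2]$, and $\gamma=(6,1,9)$. The rows $6,\ldots,15$ of $6\Delta$ contain
$$2,\ 1,\ 2,\ 2,\ 2,\ 2,\ 3,\ 2,\ 2,\ 2$$
lattice points, and row $7$ is the one found in the proof. For every $n\ge1$, the semigroup contains $(6n,n-1,9n)$ but not $(6n,n,9n)$.
\end{example}

\subsection{The criterion}

It remains to put the pieces together.

\begin{theorem}\label{thm:main}
Let $D$ be an ample divisor on a smooth projective toric surface $X$, and let $\flag$ be the flag given by a primitive vector $v_N\in N$. The following are equivalent:
\begin{enumerate}
\item The semigroup $S_{\flag}(D)$ is finitely generated.
\item Neither is $v_N$ strongly decomposable in $\sigma^+$, nor is $-v_N$ in $\sigma^-$.
\item The sequence $r_\ell$ is unimodal for every $\ell\in\N$.
\end{enumerate}
\end{theorem}

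\begin{proof}
By Lemma~\ref{lem:slopes}, condition (ii) says that both $I^+$ and $I^-$ contain an integer. So (i)\,$\Rightarrow$\,(ii) is Proposition~\ref{prop:necessary}, (ii)\,$\Rightarrow$\,(iii) is Lemma~\ref{lem:unimodal}, and (iii)\,$\Rightarrow$\,(i) is Proposition~\ref{prop:sufficient}.
\end{proof}

\begin{remark}\label{rem:general}
All we used about $X$ and $D$ is that the sections of $\ell D$ are spanned by the monomials in $\ell\Delta$ for a two-dimensional rational polygon $\Delta$. The theorem therefore holds, with the same proof, for every big torus-invariant Weil divisor on a normal projective toric surface.
\end{remark}

\begin{example}
Let $\Delta$ be the heptagon treated in \cite[Example~6.10]{AHKSW}, with vertices $(4,1)$, $(7,2)$, $(9,3)$, $(6,5)$, $(1,8)$, $(1,7)$, $(2,4)$. Its toric surface is singular, which Remark~\ref{rem:general} permits. For $v_N=(0,1)$, we find $c=3$ and
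$$I^+=[-2/3,\,2]\ni0,\qquad I^-=[-3/2,\,-2/3]\ni-1 .$$
Hence all row counts are unimodal; for $\Delta$ itself, they are $1,4,7,6,5,3,2,1$. The semigroup is finitely generated. By \eqref{eq:parallelogram}, it consists of the triples $(\ell,k,\delta)$ for which $\ell\Delta$ contains a possibly degenerate lattice parallelogram with horizontal base $k$ and height $\delta$.
\end{example}

\end{document}
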